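# Resonant dynamics of a trapped one-dimensional Fermi gas of any size under an oscillating magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on two and three trapped fermions at infinite coupling found that modulating $1/g$ at twice the trap frequency drives the system through the whole ladder of excited states. We determine the long-time dynamics of this model in the weak-driving limit for any number $N$ of atoms and any spin composition. Every state that feels the drive approaches a solution of a free Dirac-type equation in the interatomic spacings. Its energy grows as $t^2$, with explicit bounds on the rate. We prove the fitted laws for the peaking time and peak probability of the (1,1) and (2,1) systems and obtain the exact peaking-time slopes. We also prove that the peak-probability law fails for the ground state of every larger impurity system. For a detuning $\delta$ the energy stays bounded. For $N\le3$, and for the Tonks–Girardeau gas of any size, it returns to the trap scale at $t=2\pi/|\delta|$ when $\delta$ is small.

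## I. Introduction

Experiments can prepare a chosen number of fermionic atoms in a one-dimensional harmonic trap and tune their coupling $g$ through infinity [1]. Near $1/g=0$ the atoms keep their order, and the lowest manifold is described by a spin chain [2,3]. A magnetic field oscillating at twice the trap frequency couples this manifold resonantly to an infinite ladder of higher ones.

Yin, Yan, and Smith [4] studied this situation for an impurity with one or two majority atoms, the (1,1) and (2,1) systems. Their Floquet calculations showed each level filling and then emptying. Fits gave a peaking time linear in $\sqrt E$, a peak probability falling as $1/\sqrt E$, and a revival time $2\pi/|\delta|$. These relations were not derived, and larger systems were not considered.

Related work covers other regimes. Brouzos and Schmelcher [5] studied resonant acceleration of a few bosons at finite repulsion numerically. Modulation of the trap is solvable by scaling [6], and conformal symmetry constrains expansion with time-dependent interactions [7]. The closest rigorous results construct growing solutions for a single oscillator with a bounded, smooth pseudodifferential drive [8,9]. In particular, Maspero [9] applies positive commutators to the resonant average. Those theorems do not cover an unbounded, spin-dependent, many-body contact drive.

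In this work we treat the model of Ref. [4] analytically for all $N$ and all spin states. We show that the resonant Hamiltonian is a weighted time average of a first-order differential operator under free flight. The kinetic energy in the rotating frame therefore decreases monotonically, and this leads to a complete description of the long-time state. The standard tools we use are positive commutators and Kato smoothness [10], the SO(2,1) towers of the trap [11], and Hepp's expansion about a classical orbit [12].

Section II introduces the Hamiltonian and its weak-driving limit. Section III treats resonant driving, the level populations, and detuned driving. Section IV gives conclusions and limitations.

## II. System Hamiltonian and general considerations

We consider $N\ge2$ fermions of equal mass, with any number of internal states and a spin-independent contact interaction. We set $\hbar=m=\omega_z=1$ and remove the center of mass, so that $\sum_i z_i=0$.

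At $1/g=0$ a state is a spin-valued function on the sector $\Omega=\{z_1<\dots<z_N\}$ that vanishes on the boundary. Odd reflection turns it into an antisymmetric function on the whole relative space, where the Hamiltonian is the free oscillator
$$H_0=T+\tfrac12|z|^2,\qquad T=\tfrac12|p|^2 .$$
In terms of the gaps $r_j=z_{j+1}-z_j$ and the momenta $k_j=-i\partial_j=-i\partial/\partial r_j$, with $1\le j\le N-1$,
$$T=\sum_j k_j^2-\sum_j k_jk_{j+1},\qquad |z|^2=\sum_{j,l}M_{jl}r_jr_l,\qquad M_{jl}=\min(j,l)-\frac{jl}{N}>0 .$$
The configuration with all gaps equal to one is the vector $\mathbf e$ with components $e_i=i-(N+1)/2$. Its squared length is
$$\rho^2=\sum_{j,l}M_{jl}=\frac{N(N^2-1)}{12}.$$

As in Ref. [4], we take $1/g(t)=h\cos\omega t$ with $h>0$ and $\omega=2+\delta$, and keep the first order in $1/g$. This gives [2–4]
$$H(t)=H_0-2h\cos(\omega t)\sum_j\Pi_jF_j,\qquad \langle\varphi,F_j\psi\rangle=\int_{r_j=0}\overline{\partial_j\varphi}\;\partial_j\psi .\tag{1}$$
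Here $\Pi_j=(1-P_{j,j+1})/2$, and $P_{j,j+1}$ exchanges the spins in positions $j$ and $j+1$. Since $F_j$ is only a quadratic form, Eq. (1) is understood with an energy cutoff, as in any basis-set calculation.

Let $W_j=\sum_{i>j}z_i$, the sum of the $N-j$ largest coordinates. As forms,
$$i[T,W_j]=k_j,\qquad i[T,k_j]=F_j,\qquad i[H_0,k_j]=F_j-W_j .\tag{2}$$
The middle relation is Rellich's identity for the pressure on a wall. Integration by parts leaves only boundary terms, and tangential derivatives vanish on each face, so only the face $r_j=0$ contributes. The last relation also uses $\partial_j|z|^2/2=W_j$.

We write $A(\theta)=e^{i\theta H_0}Ae^{-i\theta H_0}$ for evolution in the trap and $A[s]=e^{isT}Ae^{-isT}$ for free flight. Half a trap period inverts $z$, so $F_j(\theta+\pi)=F_{N-j}(\theta)$, and likewise for $W_j$ and $k_j$. This suggests the definitions
$$B_j=\tfrac12(\Pi_j+\Pi_{N-j}),\qquad F=\sum_jB_jF_j,\qquad W=\sum_jB_jW_j,\qquad K=\sum_jB_jk_j .$$
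Then $W(\theta)$ has period $\pi$, and Eq. (2) gives $F(\theta)=W''(\theta)+W(\theta)$.

We write the state as $e^{-i\theta H_0}\psi$ with $\theta=\omega t/2+\pi/4$, so that $\cos\omega t=\sin2\theta$. This change of frame does not affect the energy distribution. With $\tau=ht/2\pi$ the scaled time of Ref. [4], we define
$$\sigma=\frac{8ht}{\pi}=16\tau,\qquad \nu=\frac{\pi\delta}{16h}.$$
The weak-driving limit is $h\to0$ at fixed $\sigma$ and $\nu$. At any fixed cutoff, ordinary finite-dimensional averaging over $\theta$ gives
$$i\partial_\sigma\psi_\sigma=(V-\nu H_0)\psi_\sigma,\tag{3}$$
$$V=-\frac14\int_{-\pi/2}^{\pi/2}\sin2\theta\,F(\theta)\,d\theta=\frac34\int_{-\pi/2}^{\pi/2}\sin2\theta\,W(\theta)\,d\theta .\tag{4}$$

The function $W$ is homogeneous of degree one, so $W(\theta)=\cos\theta\,W[\tan\theta]$. Substituting $s=\tan\theta$ and integrating by parts, we obtain the representation on which our analysis rests:
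$$V=\int_{-\infty}^{\infty}\mu(s)\,K[s]\,ds,\qquad \mu(s)=\tfrac12\langle s\rangle^{-3},\qquad \int\mu=1,\tag{5}$$
where $\langle s\rangle=(1+s^2)^{1/2}$.

The cutoff can now be removed. By Eq. (4), $V$ changes the energy by $\pm2$. Since $0\le W\le\mathbf e\cdot z\le\rho|z|$ on $\Omega$, its norm on the shell of energy $E$ is $O(\sqrt E)$. Carleman's criterion for block Jacobi matrices then shows that $V-\nu H_0$ is essentially self-adjoint on finite combinations of eigenstates. The truncated evolutions therefore converge strongly.

The same estimate gives $|\partial_\sigma\langle H_0^n\rangle|\le C\langle H_0^{n-1/2}\rangle$. Hölder's inequality then yields, uniformly in the cutoff and in $\nu$,
$$\|H_0^{n/2}\psi_\sigma\|\le C_n\big(\|H_0^{n/2}\psi_0\|+|\sigma|^n\|\psi_0\|\big).\tag{6}$$
In particular, the space $\mathcal S$ of antisymmetric Schwartz functions is invariant. All results below concern Eq. (3).

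Fully symmetric spin states are annihilated by every $\Pi_j$ and do not feel the drive. We call a state *active* if its spin part is orthogonal to them. On active states,
$$0\le B_j\le1,\qquad \sum_jB_j=\sum_j\Pi_j\ge\Delta_N\equiv1-\cos(\pi/N).\tag{7}$$
The last inequality is the spectral gap theorem for the interchange process on a path [13]. It states that $\sum_j(1-P_{j,j+1})\ge2\Delta_N$ in every unitary representation of the permutation group that has no invariant vector.

## III. Results

### A. Resonant driving

We first take $\delta=0$. On the full space $\mathbb R^{N-1}$ of gaps, $K$ is a constant-coefficient operator with matrix symbol $K(k)=\sum_jB_jk_j$. Outside a closed null set of $k$, its distinct eigenvalues $\lambda_n(k)$ and their projectors $Q_n(k)$ are analytic. We extend functions on $\Omega$ by zero.

**Result 1.** *Let $N\ge2$, and let $\psi_0$ be any normalized active state.*

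*(a) There is a state $\phi$ on $\mathbb R^{N-1}$ such that $\|\psi_\sigma-e^{-i\sigma K}\phi\|\to0$ as $\sigma\to\infty$.*

*(b) On active states $V$ has purely absolutely continuous spectrum. The population of every trap level tends to zero.*

*(c) Give $(n,k)$ the probability law $\|Q_n(k)\hat\phi(k)\|^2dk$. Then, in distribution, $r/\sigma\to\nabla\lambda_n(k)$ and*
$$\frac{H_0}{\sigma^2}\to\mathcal E=\frac12\sum_{j,l}M_{jl}\,\partial_{k_j}\lambda_n\,\partial_{k_l}\lambda_n,\qquad \frac{\Delta_N^2}{4}\le\mathcal E\le\frac{N(N^2-1)}{24}.\tag{8}$$
*If $\psi_0$ has finite energy, $\langle H_0\rangle/\sigma^2$ converges to the mean of $\mathcal E$.*

In laboratory time, $\lim\langle H_0\rangle/t^2$ thus exists and lies between $16h^2\Delta_N^2/\pi^2$ and $8h^2N(N^2-1)/3\pi^2$.

*Proof.* By density it suffices to prove (a) for $\psi_0\in\mathcal S$. The constants hidden in $\lesssim$ may depend on $N$, $\psi_0$, and the parameter $\varepsilon$ introduced below, but not on $\sigma$.

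**Step 1: the kinetic energy decreases.** Define the boundary map and the boundary signal
$$\Gamma\varphi=\big(B_j^{1/2}\partial_j\varphi|_{r_j=0}\big)_j,\qquad u_\varphi(s)=\Gamma e^{-isT}\varphi .$$
Norms of signals are $L^2$ norms in $s$ and over the faces. Equation (2) says that
$$\frac{d}{ds}\langle\varphi,K[s]\psi\rangle=\langle u_\varphi(s),u_\psi(s)\rangle .$$
Since $|\langle\varphi,K[s]\varphi\rangle|\lesssim\|\varphi\|\,\|T^{1/2}\varphi\|$, it follows that
$$\|u_\varphi\|\lesssim\|(1+T)^{1/2}\varphi\|.\tag{9}$$
The same argument with $k_j$ in place of $K$ gives Eq. (9) for each component without its factor $B_j^{1/2}$.

Equation (5) now yields
$$\langle\varphi,(V-K)\psi\rangle=\int\tilde\mu(s)\langle u_\varphi(s),u_\psi(s)\rangle\,ds,\qquad \tilde\mu(s)=\operatorname{sgn}(s)\int_{|s|}^\infty\mu=O(\langle s\rangle^{-2}).\tag{10}$$
It also yields $i[T,V]=G\equiv\int\mu(s)F[s]\,ds\ge0$. With $\gamma(\sigma)=\|\langle s\rangle^{-3/2}u_{\psi_\sigma}\|$, we therefore have
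$$\langle T\rangle_\sigma+\frac12\int_0^\sigma\gamma^2=\langle T\rangle_0\equiv T_0 .\tag{11}$$

**Step 2: the signal is controlled by the amplitude near the walls.** Fix $0<\varepsilon<1$, and define
$$R=(1+i\varepsilon T)^{-1},\qquad \|\varphi\|_w^2=\sum_j\big\|B_j^{1/2}(1+r_j)^{-3/4}\varphi\big\|^2 .$$
We claim that
$$\|\Gamma R\varphi\|+\|\langle s\rangle^{-5/6}u_{R\varphi}\|\lesssim\|\varphi\|_w,\tag{12}$$
and that the same holds with $R^*$ in place of $R$.

The matrices $B_j$ commute with all spatial operators. It is therefore enough to treat the scalar trace $\Gamma_j^0\varphi=\partial_j\varphi|_{r_j=0}$, with $\varphi\in C_c^\infty(\Omega)$. The operator $\Gamma_j^0R$ is bounded by the trace theorem. Also $\Gamma_j^0r_j=0$ on functions that vanish on the boundary. With $\dot r_j=i[T,r_j]=p_{j+1}-p_j$, this gives
$$\Gamma_j^0Rr_j=-\varepsilon\,\Gamma_j^0R\,\dot r_jR,$$
which is bounded. Hence $\|\Gamma_j^0R\varphi\|\lesssim\|(1+r_j)^{-1}\varphi\|$, which bounds the first term of Eq. (12).

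For the second term we use
$$\Gamma_j^0e^{-isT}Rr_j\varphi=(\Gamma_j^0Rr_j)\,e^{-isT}\varphi-\int_0^s\Gamma_j^0e^{-isT}R\,\dot r_j[s']\varphi\,ds' .$$
The operator $(1+T)^{1/2}R\dot r_j$ is bounded, because its adjoint is. By Eq. (9) and Minkowski's inequality, the right side has norm $\lesssim S\|\varphi\|$ on $|s|\le S$, for any $S\ge1$. Applying this and Eq. (9) to $(S+r_j)^{-1}\varphi$ gives
$$\|\Gamma_j^0e^{-isT}R\varphi\|_{L^2(|s|\le S)}\lesssim\Big\|\frac{S}{S+r_j}\varphi\Big\|\le S^{3/4}\|(1+r_j)^{-3/4}\varphi\| .$$
Summing over dyadic $S$ proves Eq. (12), since $3/4<5/6$. Replacing $\varepsilon$ by $-\varepsilon$ proves it for $R^*$.

**Step 3: a smoothed state solves the free equation with a source.** Let $\eta=R^3\psi_\sigma$. It satisfies $i\partial_\sigma\eta=K\eta+\mathcal F$, where
$$\mathcal F=-[K,R]R^2\psi_\sigma+R(V-K)R^2\psi_\sigma-R[V,R^2]\psi_\sigma .$$
The commutators are $[K,R]=\varepsilon RFR$ and $[V,R]=\varepsilon RGR$. Moreover,
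$$u_{R\varphi}(s)=\int_0^\infty e^{-s'}u_\varphi(s+\varepsilon s')\,ds',\qquad u_\varphi=(1-\varepsilon\partial_s)u_{R\varphi}.\tag{13}$$
Extra factors of $R$ or $R^*$ thus act boundedly on signals in every polynomially weighted norm. Setting $s=0$ in Eq. (13) also gives $\|\Gamma R^3\psi_\sigma\|\lesssim\gamma$.

We pair $\mathcal F$ with any $\varphi\in L^2(\Omega)$ and use Eq. (12). The first and third terms are $\lesssim\|\varphi\|_w\gamma$. By Eq. (10), the second is
$$\lesssim\|\varphi\|_w\,\|\langle s\rangle^{-7/6}u_{R^2\psi_\sigma}\| .$$
To bound the last norm, write $u_{R^2\psi_\sigma}=(1-\varepsilon\partial_s)^2u_{R\eta}$ in one factor of its square and integrate by parts twice. By Eq. (13), the derivatives produce only $u_{R\psi_\sigma}$ and $u_{\psi_\sigma}$. Since $7/3=3/2+5/6$, the Cauchy–Schwarz inequality gives
$$\|\langle s\rangle^{-7/6}u_{R^2\psi_\sigma}\|^2\lesssim\gamma\,\|\langle s\rangle^{-5/6}u_{R\eta}\|\lesssim\gamma\|\eta\|_w .$$
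Altogether,
$$|\langle\varphi,\mathcal F\rangle|\lesssim\|\varphi\|_w\,Y,\qquad Y^2=\gamma^2+\gamma\|\eta\|_w .\tag{14}$$

**Step 4: the source is square integrable in time.** The bounded function
$$A=\sum_j\int_0^{r_j}(1+|x|)^{-3/2}dx$$
satisfies $i[K,A]=\sum_jB_j(1+|r_j|)^{-3/2}$. Let $X=\int_0^\sigma\|\eta\|_w^2$. We integrate $\partial_\sigma\langle\eta,A\eta\rangle$ and apply Eq. (14) with $\varphi=A\eta$. Using Eq. (11), we find
$$X\lesssim1+X^{1/2}\Big(\int_0^\sigma Y^2\Big)^{1/2}\lesssim1+X^{1/2}(1+X^{1/2})^{1/2}.$$
The right side is sublinear in $X$. Hence $X$ is bounded uniformly in $\sigma$, and $\int_0^\infty Y^2<\infty$.

For free solutions on $\mathbb R^{N-1}$, restricted to $\Omega$, the same commutator gives $\int\|e^{-i\sigma K}\varphi\|_w^2\,d\sigma\lesssim\|\varphi\|^2$. Because $\eta$ vanishes on the boundary, $K$ commutes with its extension by zero. Therefore
$$|\langle\varphi,e^{i\sigma_2K}\eta_{\sigma_2}-e^{i\sigma_1K}\eta_{\sigma_1}\rangle|\lesssim\|\varphi\|\Big(\int_{\sigma_1}^{\sigma_2}Y^2\Big)^{1/2},$$
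and $e^{i\sigma K}\eta_\sigma$ converges in norm. By Eq. (11), $\|\psi_\sigma-\eta_\sigma\|\le3\sqrt{\varepsilon T_0}$ for all $\sigma\ge0$. Since $\varepsilon$ is arbitrary, this proves (a).

**Step 5: consequences.** The map $\psi_0\mapsto\phi$ is an isometry that carries $e^{-i\sigma V}$ to $e^{-i\sigma K}$. The spectral measure of $V$ in $\psi_0$ is therefore the law of $\lambda_n(k)$. The Hellmann–Feynman theorem and Eq. (7) give
$$0\le\partial_{k_j}\lambda_n\le1,\qquad \sum_j\partial_{k_j}\lambda_n\ge\Delta_N .\tag{15}$$
In particular $\nabla\lambda_n\neq0$, so this law is absolutely continuous. The Riemann–Lebesgue lemma completes the proof of (b).

For almost every $k$,
$$e^{i\sigma K(k+q/\sigma)}e^{-i\sigma K(k)}\to\sum_ne^{iq\cdot\nabla\lambda_n}Q_n .$$
By dominated convergence, the characteristic function of $r/\sigma$ converges to that of $\nabla\lambda_n$.

For $\psi_0\in\mathcal S$ and $x>0$, the resolvent identity and Eq. (11) show that $(x+H_0/\sigma^2)^{-1}$ and $(x+|z|^2/2\sigma^2)^{-1}$ have expectations differing by $O(1/\sigma)$. Hence $H_0/\sigma^2\to\mathcal E$ in distribution, and this extends to all states by density. The bounds in Eq. (8) follow from Eq. (15), using $M_{jl}>0$ and $|z|^2\ge\frac12(\sum_jr_j)^2$.

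Finally, Eq. (6) with $n=2$ gives convergence of the mean on $\mathcal S$. With $n=1$ it extends this to all states of finite energy. ∎

### B. Peaking time and peak probability

We call a spin sector *uniform* if all $B_j$ equal the same number $b>0$ on it. There are three main examples.

- For the (1,1) system, $b=1$.
- For $N=3$ we have $B_1=B_2$, so every active state is a sum of uniform ones. In the (2,1) system $b=1/4$ or $3/4$, and the ground state has $b=3/4$.
- For the totally antisymmetric spin state, $b=1$ for any $N$. Its spatial dynamics is that of the Tonks–Girardeau Bose gas.

Here and below, "ground state" means the state connected to the ground state at large positive $g$.

In a uniform sector $K=b\,\mathbf e\cdot p$, and Result 1 becomes $\psi_\sigma(z)\simeq\phi(z-b\sigma\mathbf e)$. All gaps open at the same speed, so the atoms form an equally spaced array with fixed fluctuations. The energy grows at the rate $\mathcal E=b^2\rho^2/2$, whatever the initial spatial state. The upper bound in Eq. (8) is thus attained for every $N$, and the lower bound for $N\le3$.

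Let the system start in an eigenstate of $H_0$ with energy $E_0$. We write $P_E(\sigma)$ for the total population of the shell $E\in E_0+2\mathbb Z$.

**Result 2.** *(a) In a uniform sector, let $f$ be the probability density of $y=\mathbf e\cdot z/\rho$ in the state $\phi$. Then $f$ is continuous, vanishes at infinity, and*
$$\sup_{\sigma\ge0}\Big|\sqrt{E/2}\;P_E(\sigma)-f\big(\sqrt{2E}-b\rho\sigma\big)\Big|\to0\qquad(E\to\infty).$$
*Consequently the scaled peaking time and the peak probability obey*
$$\tau_E=\frac{\sqrt E}{8b\sqrt{N(N^2-1)/6}}+O(1),\qquad \max_\sigma P_E=\frac{\sqrt2\,\max f+o(1)}{\sqrt E}.\tag{16}$$

*(b) For the ground state of the $(N-1,1)$ system with any $N\ge4$, the law of $\mathcal E$ has no atoms, and $\max_\sigma P_E=o(E^{-1/2})$.*

For the (1,1) system $E=2q+1/2$, and Eq. (16) gives $\tau_q=\sqrt{q/32}+O(1)$. The slope $0.1768$ is to be compared with the fitted value $0.178(1)$ [4]. For the (2,1) ground state the exact slope in $\sqrt E$ is $1/12=0.0833$, and the fit over finitely many levels gave $0.090(2)$. We have not found $\max f$ in closed form.

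*Proof.* We first show that $P_E$ varies slowly with $E$. Write $2T=H_0-L-L^\dagger$, where $L$ is the SO(2,1) lowering operator and $[L,L^\dagger]=H_0$ [11]. On rung $n$ of a tower with lowest energy $E_*$, the operator $L^\dagger$ has squared norm $(n+1)(E_*+n)\le(E+1)^2/4$. By Eq. (11),
$$2T_0\ge\sum_EEP_E-\sum_E(E+1)\sqrt{P_EP_{E+2}}\ge\frac12\sum_E(E+1)\big(\sqrt{P_{E+2}}-\sqrt{P_E}\big)^2 .$$

Fix $\epsilon>0$. The window $I=[E,E+\epsilon\sqrt{2E}]$ contains $(\epsilon+o(1))\sqrt{E/2}$ accessible shells. By Cauchy–Schwarz, $(E/2)^{1/4}\sqrt{P_{E'}}$ differs from its value at $E'=E$ by at most $\sqrt{2T_0\epsilon}$ for $E'\in I$. Thus, uniformly in $\sigma$ as $E\to\infty$,
$$\Big|\big(\sqrt{E/2}\,P_E\big)^{1/2}-\big(\epsilon^{-1}\operatorname{Prob}(H_0\in I)\big)^{1/2}\Big|\le\sqrt{2T_0\epsilon}+o(1).\tag{17}$$

(a) The evolution $e^{i\sigma K}$ commutes with the momenta, so Eq. (11) implies $\phi\in H^1$. Hence $\sqrt f\in H^1(\mathbb R)$, which gives the stated properties of $f$.

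Let $\ell=b\rho\sigma$. A smooth compactly supported function translated by $b\sigma\mathbf e$ is supported in $\Omega$ for large $\sigma$. On such translates, $(H_0-\ell^2/2)/\ell$ acts as $y+H_0/\ell$. These functions form a core for $y$, so the resolvents converge strongly. The law of $(H_0-\ell^2/2)/\ell$ therefore converges to $f(y)\,dy$, and so does the law of $\sqrt{2H_0}-\ell$.

The limit law is continuous, so the distribution functions converge uniformly. It follows that, uniformly in $\sigma$ as $E\to\infty$,
$$\operatorname{Prob}(H_0\in I)=\int_0^\epsilon f\big(\sqrt{2E}-\ell+x\big)\,dx+o(1).$$
For bounded $\sigma$ this holds because both sides tend to zero, by Eq. (6). We insert it in Eq. (17) and let $\epsilon\to0$. At a maximizing time $\sqrt{2E}-b\rho\sigma$ must then stay bounded, which gives Eq. (16).

(b) Let $|i\rangle$ be the spin state with the impurity in position $i$. Then $\Pi_j=|w_j\rangle\langle w_j|$, with $w_j=(|j\rangle-|j+1\rangle)/\sqrt2$. The ground-state spin vector is the top eigenvector of $\sum_j\langle F_j\rangle\Pi_j$. This matrix is tridiagonal and reflection symmetric, with negative off-diagonal entries. By the Perron–Frobenius theorem the vector alternates in sign, so its reflection parity is $(-1)^{N-1}$. It therefore lies in the span of the independent vectors
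$$v_j=\tfrac12\big(w_j+(-1)^Nw_{N-j}\big),\qquad 1\le j\le\lfloor N/2\rfloor .$$

This span is invariant under all $B_j$, and on it
$$K(k)=\sum_j\kappa_j|v_j\rangle\langle v_j| .$$
Here $\kappa_j=k_j+k_{N-j}$, except that $\kappa_{N/2}=k_{N/2}$ for even $N$. The Gram matrix $J_{jl}=\langle v_j,v_l\rangle$ has size at least two and is tridiagonal with nonzero off-diagonal entries. The eigenvalues of $K(k)$ are therefore simple whenever all $\kappa_j\ne0$.

The homogeneous polynomial $\Phi(\lambda,\kappa)=\det(\lambda-K)$ is irreducible. It has degree one in each $\kappa_j$, so in a factorization each $\kappa_j$ belongs to only one factor. A factor free of all $\kappa_j$ would be a power of $\lambda$, which is excluded by $\Phi(0,\kappa)\not\equiv0$. Some pair $\kappa_j,\kappa_{j+1}$ would thus be split between the factors. Setting $\lambda=1$ and the other $\kappa$'s to zero gives
$$(1-J_{jj}\kappa_j)(1-J_{j+1,j+1}\kappa_{j+1})-J_{j,j+1}^2\kappa_j\kappa_{j+1},$$
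which does not split in this way.

Suppose now that $\mathcal E=\mathcal E_0$ on a set of $k$ of positive measure. Since $\nabla\lambda=-\nabla\Phi/\partial_\lambda\Phi$, this condition is a polynomial equation in $(\lambda,\kappa)$. Its resultant with $\Phi$ vanishes on a set of positive measure, hence identically. By irreducibility, $\mathcal E=\mathcal E_0$ at every simple eigenvalue.

To see that this is false, take a generic real vector $c$ and put $a=J^{-1}c$. For $\kappa_j=a_j/c_j$, the vector $\sum_ja_jv_j$ is an eigenvector with eigenvalue one, and
$$\frac{\partial\lambda}{\partial\kappa_j}=\frac{c_j^2}{c^{\mathsf T}J^{-1}c}.$$
Reversing the sign of $c_1$ preserves the numerators. It changes the denominator, because $J^{-1}$ is not block diagonal. Hence it changes $\mathcal E$.

The law of $\mathcal E$ thus has no atoms, and by Eq. (8) it is supported in a compact subset of $(0,\infty)$. The relative width of $I$ tends to zero, so $\operatorname{Prob}(H_0\in I)\to0$ uniformly in $\sigma$. Equation (17) completes the proof. ∎

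The (3,1) system shows the mechanism explicitly. Its two branches form a tilted Dirac cone,
$$\lambda_\pm=\tfrac14\Big[\kappa_1+2\kappa_2\pm\sqrt{\kappa_1^2+4\kappa_2^2}\Big].$$
The outer gaps open at speed $(1+\cos\beta)/4$ and the central gap at speed $(1+\sin\beta)/2$, where the angle $\beta$ is continuously distributed. The population spreads over a number of shells of order $\sigma^2$, compared with order $\sigma$ for two or three atoms.

### C. Near-resonant driving

**Result 3.** *(a) For $\delta\neq0$, any $N$, and any spin state, $V-\nu H_0$ has discrete spectrum, and at all times*
$$\sqrt{\langle H_0\rangle_\sigma}\le\sqrt{\langle H_0\rangle_0}+\frac{4\rho h}{|\delta|}.$$

*(b) Fix an initial state in a uniform sector. For every $\epsilon>0$ there is a constant $C$ such that, for all sufficiently small $|\delta|/h>0$ and all $0\le t\le2\pi/|\delta|$,*
$$\operatorname{Prob}\Big(\Big|\sqrt{2H_0}-\frac{16\,b\rho h}{\pi\delta}\sin\frac{\delta t}{2}\Big|>C\Big)<\epsilon .\tag{18}$$

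The energy therefore rises to order $(h/\delta)^2$ and first comes back to order one at $t=2\pi/|\delta|$. This is the revival time found in Ref. [4] for $N=2$ and $3$.

*Proof.* (a) We have $\|V\psi\|\lesssim\|H_0^{1/2}\psi\|$, so $V-\nu H_0$ has compact resolvent. Since $F\ge0$ and the $\theta$ average of $|z(\theta)|^2$ is $H_0$,
$$|\langle V\rangle|\le\frac14\int_{-\pi/2}^{\pi/2}\langle F(\theta)\rangle\,d\theta=\frac14\int_{-\pi/2}^{\pi/2}\langle W(\theta)\rangle\,d\theta\le\frac{\pi\rho}{4}\sqrt{\langle H_0\rangle}.$$
Conservation of $\langle V-\nu H_0\rangle$ gives the bound.

(b) Put $\alpha=\nu\sigma=\delta t/2$ and $\psi_\sigma=e^{i\alpha H_0/2}\xi$. Then
$$i\partial_\sigma\xi=\Big(V_\alpha-\frac\nu2H_0\Big)\xi,\qquad V_\alpha=\frac34\int_{-\pi/2}^{\pi/2}\sin(2\theta+\alpha)\,W(\theta)\,d\theta .$$
In a uniform sector $W=\frac b2\sum_{i<l}|z_{li}|$, where $z_{li}=z_l-z_i$. The equation therefore makes sense on the whole relative space and commutes with permutations.

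We translate by $U_d=e^{-id\,\mathbf e\cdot p}$, with $d=b\sin(\alpha)/\nu>0$. Writing $|x|=x+2x_-$, where $x_-=\max(-x,0)$, we find, up to a real scalar,
$$U_d^\dagger V_\alpha U_d=b\cos\alpha\;\mathbf e\cdot p+\frac b2\sin\alpha\;\mathbf e\cdot z+\frac{3b}4\sum_{i<l}\int_{-\pi/2}^{\pi/2}\sin(2\theta+\alpha)\big(z_{li}(\theta)+(l-i)d\cos\theta\big)_-\,d\theta .\tag{19}$$
For our choice of $d$, the two linear terms cancel. The first cancels against $-(\partial_\sigma d)\,\mathbf e\cdot p$ from the moving frame, and the second against $-\nu d\,\mathbf e\cdot z/2$ from the translated $H_0$.

In each remaining integral, put $\theta=\pm(\pi/2-\vartheta)$ and $a=(l-i)d$. Then $z_{li}(\theta)$ is the operator $x=\pm p_{li}$ conjugated by $e^{\mp i\vartheta H_0}$. Let $\zeta$ be a Schwartz function and $c\ge0$. The function $(x+c)_-$ is Lipschitz and supported in $x\le-c$, so $\|H_0^{1/2}(x+c)_-\zeta\|\lesssim(1+c)^{-5}$. We also have
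$$\|(e^{i\vartheta H_0}-1)\zeta'\|\lesssim\vartheta^{1/2}\|H_0^{1/2}\zeta'\|$$
for any $\zeta'$, while $(e^{i\vartheta H_0}-1)\zeta=O(\vartheta)$ in every Schwartz seminorm.

We now drop the conjugation, replace $\sin(2\theta+\alpha)$ by $-\sin\alpha$, and replace $\cos\theta$ by $\vartheta$. By the estimates above, this changes the integrand acting on $\zeta$ by $O(\vartheta^{1/2}(1+a\vartheta)^{-4})$. For $d\ge1$ the integrated error is $O(d^{-3/2})$, as is the error from extending the $\vartheta$ integral to infinity.

Since $\int_0^\infty(x+a\vartheta)_-\,d\vartheta=x_-^2/2a$, the two ends together give $-\sin\alpha\;p_{li}^2/2a$. Up to a real scalar, the generator in the translated frame therefore acts on $\zeta$ as
$$\nu\mathcal Q+O(d^{-3/2}),\qquad \mathcal Q=-\frac12H_0-\frac38\sum_{i<l}\frac{p_{li}^2}{l-i}.\tag{20}$$
The operator $\mathcal Q$ is quadratic, so $e^{-i\alpha\mathcal Q}$ maps a Schwartz function to a bounded family of Schwartz functions for $|\alpha|\le\pi$. Also $d\ge(2b/\pi)\min(\sigma,\pi/|\nu|-\sigma)$. The error in Eq. (20), integrated over $\sigma_0\le\sigma\le\pi/|\nu|-\sigma_0$, is thus $O(\sigma_0^{-1/2})$ uniformly in $\nu$.

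It remains to match this solution to the initial state. We choose $\phi'\in C_c^\infty$ close to $\phi$, then $\sigma_0$ large, and then $|\nu|$ small. At fixed $\sigma_0$ the detuned evolution converges to the resonant one as $\nu\to0$, by Eq. (6) and Duhamel's formula. Result 1 then shows that $\xi_{\sigma_0}$ is as close as we wish to $U_de^{-i\alpha\mathcal Q}\phi'$. By Eq. (20) and Duhamel's formula, $\xi_\sigma$ stays close to the antisymmetrization of $U_de^{-i\alpha\mathcal Q}\phi'$, up to a phase, until $\sigma=\pi/|\nu|-\sigma_0$.

Antisymmetrization is bounded and commutes with $H_0$. For $\zeta=e^{-i\alpha\mathcal Q}\phi'$,
$$\big\|(\sqrt{2H_0}-\rho d)U_d\zeta\big\|\le\frac{\|(2H_0-\rho^2d^2)U_d\zeta\|}{\rho d}=\frac{2\,\|(d\,\mathbf e\cdot z+H_0)\zeta\|}{\rho d},$$
which is bounded uniformly in $\nu$ and $\sigma$. Chebyshev's inequality gives Eq. (18) on the middle interval.

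On each of the two end intervals of length $\sigma_0$ we have $d\le b\sigma_0$, and the state starts close to one of bounded energy. Equation (6) then gives Eq. (18) there as well. ∎

## IV. Conclusion and Outlook

We have determined the long-time resonant dynamics of a trapped gas at infinite coupling for every particle number and spin composition. The unbounded coupling observed for two and three atoms occurs for every active state. The energy grows as $t^2$, and the spectral gap of the Heisenberg chain bounds the rate from below.

The fitted peak laws are asymptotically exact in uniform sectors. Among impurity ground states, however, the $1/\sqrt E$ law holds only for $N\le3$. From four atoms on, the matrices $B_j$ no longer commute, and the population disperses over many more levels. A comparison of the (2,1) and (3,1) systems would test this prediction.

Our results share the approximations of Ref. [4], namely first order in $1/g$ and weak driving. The limit $h\to0$ is taken before $\sigma\to\infty$. At fixed $h$, higher orders in $1/g$ and loss to molecular states may matter once $h\sqrt E$ approaches one, and we make no claim in that regime. Result 3(b) proves the return of the energy, not of the full wave function. Whether a comparable return occurs in nonuniform sectors remains open.
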